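# A short proof of the Cloez–Hairer theorem on random switching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cloez and Hairer proved exponential ergodicity, in a Wasserstein distance, for Markov processes that switch at position-dependent rates between dynamics that contract only on average. We give a short proof in full generality. Their birth–death criterion yields an explicit weight on the regimes. With this weight, the moment bound and the Lipschitz bound for the semigroup both follow by induction in Duhamel's formula. The proof constructs no coupled or auxiliary process, uses no spectral theory, and quotes no ergodic theorem. It also works under a strictly weaker hypothesis.

## 1. Introduction

### Setting

Let $(E,d)$ be a complete separable metric space, $F$ a finite set of *regimes*, and $Z=E\times F$. Points of $Z$ are written $z=(x,i)$ and $z'=(y,j)$. For each $i\in F$, let $(P^i_t)$ be the jointly measurable semigroup of a Markov process on $E$.

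In the switched process $(X_t,I_t)$, the position $X$ moves according to $P^i$ while $I_t=i$. The regime jumps from $i$ to $j\ne i$ at rate $a_{ij}(X_t)\ge0$, without changing $X$. We put $a_{ii}=0$ and write $P_t$ for the semigroup of $(X,I)$.

For a metric $D$, let $W_D(\mu,\mu')=\inf\mathbb E\,D(\xi,\xi')$, the infimum being over $\xi\sim\mu$ and $\xi'\sim\mu'$. The standing assumptions are those of [3, Assumptions 1.1–1.3].

**(A1)** There are $r,\kappa>0$ such that, for all $i,x,y$,
$$\sum_j a_{ij}(x)\le r,\qquad \sum_j|a_{ij}(x)-a_{ij}(y)|\le\kappa\, d(x,y).$$

**(A2)** The rates $\underline a_{ij}=\inf_x a_{ij}(x)$ are irreducible.

**(A3)** There are $\rho_i\in\mathbb R$, $x_0\in E$ and $t_0>0$ such that, with $v=d(\cdot,x_0)$ and for all $i,x,y,t$,
$$W_d(\delta_xP^i_t,\delta_yP^i_t)\le e^{-\rho_it}d(x,y),\qquad \sup_{s\le t_0}P^i_sv(x_0)<\infty .$$

Some of the $\rho_i$ may be negative. For $q\in(0,1]$, put $\mathbf d_q(z,z')=1\wedge d(x,y)^q$ if $i=j$, and $\mathbf d_q(z,z')=1$ otherwise.

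### The known theorem

Cloez and Hairer [3] proved that there are a probability measure $\pi$ and constants $q\in(0,1]$ and $C,\lambda>0$ with
$$W_{\mathbf d_q}(\delta_zP_t,\pi)\le Ce^{-\lambda t}\Big(1+\int d(x,y)^q\,\pi(dz')\Big)\qquad(t\ge0,\ z\in Z),\tag{1}$$
under any one of the following criteria. The first two are their main results.

**(C1) Birth–death criterion** [3, Theorem 3.3]. The set $F$ is partitioned into $F_0,\dots,F_L$, and jumps from $F_n$ lead only to $F_{n-1}\cup F_n\cup F_{n+1}$. The numbers
$$b_n^+=\inf_{x\in E,\,i\in F_n}\sum_{j\in F_{n+1}}a_{ij}(x)\quad(n<L),\qquad b_n^-=\sup_{x\in E,\,i\in F_n}\sum_{j\in F_{n-1}}a_{ij}(x)\quad(n>0)$$
are positive. The probability vector $\nu$ defined by $\nu_nb_n^+=\nu_{n+1}b_{n+1}^-$ satisfies $\sum_n\nu_n\alpha_n>0$ for some nondecreasing sequence $\alpha_n\le\min_{i\in F_n}\rho_i$.

**(C2) On–off criterion** [3, Theorem 1.5]. For the partition $F_0=\{\rho\le0\}$, $F_1=\{\rho>0\}$, one has $b_0^+\min_{F_1}\rho+b_1^-\min_{F_0}\rho>0$.

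**(C3) Constant rates** [3, Theorem 1.4]. The rates do not depend on $x$, and their invariant law $\nu$ satisfies $\sum_i\nu_i\rho_i>0$.

Earlier, Benaïm, Le Borgne, Malrieu and Zitt [2] treated deterministic flows on $\mathbb R^n$, with either constant rates or all flows contracting. Later work treats particular classes of processes:

- Shao [8] proves Wasserstein rates for diffusions with constant switching rates.
- Tong and Majda [9] treat diffusions with unbounded switching rates.
- Czapla, Horbacz and Wojewódka-Ściążko [4] treat semiflows with jumps and a constant switching matrix.
- Zhu and Zhang [11] treat diffusions with position-dependent rates, under inequalities that also involve the Lipschitz constants of the rates.

I know of no proof in the full generality of (C1) or (C2) other than the original.

### What is new

For a function $f$ on $Z$, or on $F$, put
$$Af(x,i)=\sum_ja_{ij}(x)\big(f(x,j)-f(x,i)\big).$$
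We replace the three criteria by one condition.

**(H)** There are $h:F\to\mathbb R$ and $m>0$ such that $Ah(x,i)\le\rho_i-m$ for all $(x,i)\in Z$.

**Theorem 1.** *Assume (A1)–(A3).*

*(i) Each of (C1), (C2), (C3) implies (H).*

*(ii) Under (H), $P_t$ has a unique invariant probability measure $\pi$. There are $q\in(0,1]$ and $C,\lambda>0$ such that $\int v^q\,d\pi<\infty$ and (1) holds.*

The main contribution is the proof. It compares with the original as follows.

| In [3] | Here |
|---|---|
| A monotone coupling with an auxiliary birth–death chain | One explicit sum (§2) |
| Perron–Frobenius estimates for exponential functionals, quoted from [1] | The weight $1+qh$ (§3.1) |
| A non-Markovian coupling of two copies of the process and that chain, with an analysis of the separation time | An induction in Duhamel's formula (§3.2) |
| A second coupling, for bounded sets | A lower bound applied to $f$ and $1-f$ (§3.3) |
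| The weak Harris theorem, quoted from [6] | One application of Hölder's inequality (§3.4) |

Several ideas are borrowed. Regime-dependent weights are used for switching diffusions in [8, 9, 11], and [9] links them to a comparison principle. Lemma 2(b) is an inequality of Doeblin–Fortet type [5]. The plan of combining drift, local contraction and overlap through a geometric mean is due to Hairer, Mattingly and Scheutzow [6]. We use the version with a free exponent, as in Qin and Hobert [7], and prove what we need.

We quote only three basic facts about optimal transport [10, Theorems 4.1, 5.10 and 6.18]. If $D\le1$ is a complete separable metric, then:

- the infimum defining $W_D$ is attained;
- $W_D(\mu,\mu')=\sup_f(\mu f-\mu'f)$, over the $1$-Lipschitz functions $f$ with values in $[0,1]$;
- $W_D$ is a complete metric on probability measures.

## 2. Proof of Theorem 1(i)

Assume (C1). Put
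$$m=\sum_n\nu_n\alpha_n>0,\qquad \sigma_n=\sum_{k\le n}\nu_k(\alpha_k-m).$$
Then $\sigma_{-1}=\sigma_L=0$. Since $\alpha$ is nondecreasing, $\sigma_n\le0$ for all $n$. Define
$$g_0=0,\qquad g_{n+1}-g_n=\frac{\sigma_n}{\nu_nb_n^+}\le0\quad(0\le n<L),$$
and let $h=g_n$ on $F_n$. Upward jumps do not increase $h$ and have total rate at least $b_n^+$. Downward jumps do not decrease $h$ and have total rate at most $b_n^-$. Hence for $i\in F_n$, omitting the absent terms when $n=0$ or $n=L$,
$$Ah(x,i)\le b_n^+(g_{n+1}-g_n)+b_n^-(g_{n-1}-g_n)=\frac{\sigma_n-\sigma_{n-1}}{\nu_n}=\alpha_n-m\le\rho_i-m .$$

Criterion (C2) is the case $L=1$, $\alpha_n=\min_{F_n}\rho$ of (C1). Indeed, (C2) forces $b_0^+>0$, and (A2) gives $b_1^->0$. If $F_0$ is empty, take $h=0$ instead.

Under (C3), $A$ is an irreducible generator matrix, so its range is $\{g:\nu g=0\}$. Put $m=\sum_i\nu_i\rho_i$ and solve $Ah=\rho-m$. ∎

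**Condition (H) is strictly weaker.** Let the only jumps be $1\to2\to3\to1$, with nonconstant Lipschitz rates taking values in $[1,2]$, and let $\rho=(9,-1,-1)$. Then (H) holds with $h=(0,4,2)$ and $m=1$. Criterion (C3) does not apply. Criterion (C1) would force $F_L=\{1\}$, hence $2\in F_{L-1}$, hence $b^+_{L-1}=0$. So (C1) and (C2) fail.

## 3. Proof of Theorem 1(ii)

In an inequality between functions on $Z$, the index $i$ is the regime of the point at which they are evaluated.

### 3.1 The weight

Subtract a constant from $h$ so that its minimum is $0$, attained at a regime $o$. Choose $q\in(0,1]$ so small that $m+q\rho_ih_i>0$ for all $i$, and put $\psi=1+qh\ge1$. By (H),
$$A\psi-q\rho_i\psi\le-q(m+q\rho_ih_i)\le-\eta\psi$$
for some $\eta>0$, since $F$ is finite.

Assumptions (A1)–(A3) remain true if $(d,\rho_i,\kappa)$ is replaced by $(d^q,q\rho_i,\max(\kappa,2r))$. For (A3) this is Jensen's inequality. For (A1), use $\min(\kappa d,2r)\le\max(\kappa,2r)\,d^q$. **We make this replacement from now on.** Thus $q=1$, we write $\mathbf d=\mathbf d_1$, and
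$$A\psi\le(\rho_i-\eta)\psi .\tag{2}$$
As $\psi_o=1$ is the minimum of $\psi$, we have $A\psi(x,o)\ge0$. Therefore $\rho_o\ge\eta$.

Define
$$V(x,i)=\psi_i\,(1+v(x))\ge1,\qquad [f]=\max_i\frac{\operatorname{Lip}f(\cdot,i)}{\psi_i}.$$

### 3.2 Two estimates from Duhamel's formula

**Lemma 2.** *There is $K\ge1$ such that, for all $t\ge0$:*

*(a) $P_tV\le e^{-\eta t}V+K$;*

*(b) $[P_tf]\le e^{-\eta t}[f]+\kappa/\eta$ whenever $0\le f\le1$ and $[f]<\infty$.*

*Proof.* Let $S_tf(x,i)=\big(P^i_tf(\cdot,i)\big)(x)$ be the semigroup without switching. Let $Bf=rf+Af$. By (A1), $Bf(x,i)=\sum_jB_{ij}(x)f(x,j)$ with $B_{ij}(x)\ge0$ and $\sum_jB_{ij}(x)=r$.

Realise the switches by the usual thinning of an independent Poisson clock of rate $r$. At each ring, the regime goes from $i$ to $j$ with probability $B_{ij}(X)/r$. For $f\ge0$, put
$$u^n_t(z)=\mathbb E_z\big[f(X_t,I_t);\ \text{fewer than $n$ rings in }[0,t]\big].$$
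Then $u^0_t=0$ and $u^n_t\uparrow P_tf$. Conditioning on the first ring gives Duhamel's recursion
$$u^{n+1}_t=e^{-rt}S_tf+\int_0^te^{-rs}S_sBu^n_{t-s}\,ds.\tag{3}$$

Put $r_i=r+\rho_i$. Then (2) reads $B\psi\le(r_i-\eta)\psi$, and in particular $r_i\ge\eta$. Both estimates rest on the identity
$$e^{-r_it}+\int_0^te^{-r_is}(r_i-\eta)e^{-\eta(t-s)}\,ds=e^{-\eta t}.\tag{4}$$

(a) Take $f=V$. The operator $B$ does not move $x$, and (A3) gives $P^i_sv(x)\le e^{-\rho_is}v(x)+P^i_sv(x_0)$. So there is $M\ge1$ with
$$BV\le(r_i-\eta)V,\qquad S_sV\le e^{-\rho_is}V+M\quad(s\le t_0).\tag{5}$$
Let $K_0=Me^{rt_0}(1+t_0\max_ir_i)$. Suppose that $u^n_t\le e^{-\eta t}V+K_0$ for all $t\le t_0$, as is true for $n=0$. Then (3), (5) and (4) give, for $t\le t_0$,
$$u^{n+1}_t\le e^{-\eta t}V+M(1+r_it_0)+(1-e^{-rt})K_0\le e^{-\eta t}V+K_0 .$$
Hence $P_tV\le e^{-\eta t}V+K_0$ for $t\le t_0$. Iterating with the semigroup property gives (a), with $K=K_0/(1-e^{-\eta t_0})$.

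(b) For $0\le u\le1$, write
$$Bu(x,i)-Bu(y,i)=\sum_jB_{ij}(x)\big(u(x,j)-u(y,j)\big)+\sum_j\big(a_{ij}(x)-a_{ij}(y)\big)\big(u(y,j)-u(y,i)\big).$$
The first sum is at most $[u]\,d(x,y)\,B\psi(x,i)$, and the second is at most $\kappa\, d(x,y)$. Therefore
$$\psi_i^{-1}\operatorname{Lip}Bu(\cdot,i)\le(r_i-\eta)[u]+\kappa .$$
By (A3), $e^{-rs}S_s$ multiplies the Lipschitz constant in regime $i$ by at most $e^{-r_is}$. Suppose that $[u^n_t]\le e^{-\eta t}[f]+\kappa/\eta$ for all $t$, as is true for $n=0$. Since $0\le u^n_t\le1$, (3) and (4) give
$$\begin{aligned}\psi_i^{-1}\operatorname{Lip}u^{n+1}_t(\cdot,i)&\le e^{-r_it}[f]+\int_0^te^{-r_is}\Big((r_i-\eta)e^{-\eta(t-s)}[f]+\frac{r_i\kappa}{\eta}\Big)ds\\&\le e^{-\eta t}[f]+\kappa/\eta .\end{aligned}$$
This bound passes to the pointwise limit $P_tf$. ∎

### 3.3 A metric that does not expand

Put $N=1+4\kappa/\eta$ and $U(z,z')=V(z)+V(z')\ge2$. Define a complete separable metric on $Z$ by
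$$\Delta(z,z')=\begin{cases}1\wedge N\psi_i\,d(x,y),&i=j,\\ 1,&i\ne j.\end{cases}$$
Its $[0,1]$-valued $1$-Lipschitz functions form the class $\mathcal F=\{f:\ 0\le f\le1,\ [f]\le N\}$.

**Lemma 3.** *There are $T$ with $e^{-\eta T}\le\frac14$ and $\varepsilon\in(0,\frac12]$ such that*
$$W_\Delta(\delta_zP_T,\delta_{z'}P_T)\le\begin{cases}\Delta(z,z')&\text{for all }z,z',\\ (1-\varepsilon)\Delta(z,z')&\text{if }U(z,z')\le8K.\end{cases}$$

*Proof.* First, $p:=\inf_zP_1(z,E\times\{o\})$ is positive. Indeed, by (A2), each $i$ is joined to $o$ by a path $i=i_0,\dots,i_k=o$ along which $\underline a>0$. With probability at least $\frac{e^{-r}}{k!}\prod_l\underline a_{i_{l-1}i_l}$, the clock rings exactly $k$ times in $[0,1]$ and the regime follows this path.

Choose $s$ with $10NKe^{-\eta s}\le p/2$. Put $T=1+s$ and $\varepsilon=pe^{-rs}/2$. Then $e^{-\eta T}\le\frac14$. By duality, it suffices to bound $P_Tf(z)-P_Tf(z')$ for $f\in\mathcal F$.

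Lemma 2(b) gives $[P_Tf]\le N/4+\kappa/\eta\le N/2$. So if $\Delta(z,z')<1$, the difference is at most $\frac12\Delta(z,z')$.

If $\Delta(z,z')=1$, the difference is trivially at most $1$. Suppose in addition that $U(z,z')\le8K$, and put $\beta=S_sf(x_0,o)\in[0,1]$. Since $\psi_o=1$ and $\rho_o\ge\eta$, the function $S_sf(\cdot,o)$ is $Ne^{-\eta s}$-Lipschitz. Keeping only the event that the clock does not ring, we get
$$e^{rs}P_sf\ \ge\ S_sf\ \ge\ \beta\,\mathbf 1_{E\times\{o\}}-Ne^{-\eta s}V .$$
Apply $P_1$ and Lemma 2(a). Then do the same for $1-f\in\mathcal F$. This gives
$$\begin{aligned}e^{rs}P_Tf(z')&\ge p\beta-Ne^{-\eta s}\big(V(z')+K\big),\\ e^{rs}\big(1-P_Tf(z)\big)&\ge p(1-\beta)-Ne^{-\eta s}\big(V(z)+K\big).\end{aligned}$$
The right-hand sides sum to at least $p-10NKe^{-\eta s}\ge p/2$. Hence $P_Tf(z)-P_Tf(z')\le1-\varepsilon$. ∎

### 3.4 Conclusion

Choose $\theta\in(0,1)$ so small that
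$$\gamma:=\max\big\{2^{-\theta},\ (1-\varepsilon)^{1-\theta}(2K)^\theta\big\}<1 .$$
Put $c=\Delta^{1-\theta}U^\theta$, so that $\Delta\le c\le U$.

Given $z,z'$, let $(\xi,\xi')$ attain $W_\Delta(\delta_zP_T,\delta_{z'}P_T)$. Lemma 2(a) gives $\mathbb E\,U(\xi,\xi')\le\frac14U(z,z')+2K$. This is always at most $2K\,U(z,z')$, and it is at most $\frac12U(z,z')$ when $U(z,z')>8K$. Whether or not $U(z,z')>8K$, Hölder's inequality and Lemma 3 therefore give
$$\mathbb E\,c(\xi,\xi')\le\big(\mathbb E\,\Delta(\xi,\xi')\big)^{1-\theta}\big(\mathbb E\,U(\xi,\xi')\big)^\theta\le\gamma\,c(z,z').$$
So if a bounded measurable function $g$ satisfies $g(z)-g(z')\le c(z,z')$ for all $z,z'$, then so does $\gamma^{-1}P_Tg$.

Let $f:Z\to[0,1]$ be $1$-Lipschitz for $\mathbf d$, so that $[f]\le1$. Let $n=\lfloor t/T\rfloor$. By Lemma 2(b), $g=P_{t-nT}f$ belongs to $\mathcal F$, so $g(z)-g(z')\le\Delta(z,z')\le c(z,z')$. Applying the preceding observation $n$ times gives
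$$P_tf(z)-P_tf(z')\le\gamma^nU(z,z').$$
Integrate against $\mu\otimes\mu'$ and use duality. For all probability measures $\mu,\mu'$ and all $t\ge0$,
$$W_{\mathbf d}(\mu P_t,\mu'P_t)\le\gamma^{\lfloor t/T\rfloor}(\mu V+\mu'V).\tag{6}$$

Fix $z$ and take $\mu=\delta_z$ and $\mu'=\delta_zP_\tau$. Then $\mu V+\mu'V\le2V(z)+K$ for all $\tau\ge0$. Thus $\delta_zP_t$ is Cauchy for $W_{\mathbf d}$ as $t\to\infty$, and it has a limit $\pi$.

By Lemma 2(b), $P_\tau$ preserves bounded Lipschitz functions. For such $f$ we get $\pi P_\tau f=\lim_tP_{t+\tau}f(z)=\pi f$, so $\pi$ is invariant. Lemma 2(a) gives $\pi(V\wedge k)\le K$ for every $k$, so $\pi V\le K$.

Now (6) with $\mu'=\pi$ gives, for every $z\in Z$ and $t\ge0$,
$$W_{\mathbf d}(\delta_zP_t,\pi)\le\gamma^{\lfloor t/T\rfloor}\big(V(z)+K\big).$$
By the triangle inequality, $v(x)\le\int d(x,y)\,\pi(dz')+K$. This proves (1), with $\lambda=T^{-1}\log(1/\gamma)$.

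Finally, $P_tf\to\pi f$ pointwise for every bounded Lipschitz $f$. By dominated convergence, any invariant probability measure equals $\pi$. ∎

## 4. The total variation theorems

The proof of Theorem 1 is complete. The same argument also gives the total variation results [3, Theorems 1.7, 1.8 and 3.4]. In those, the $\rho_i$ in (C1)–(C3) are the rates in a Lyapunov bound [3, Assumption 1.6], and Section 2 applies unchanged.

**Theorem 4.** *Assume (A1), (A2) and (H). In place of (A3), suppose that a measurable function $v:E\to[0,\infty)$ and a constant $K'$ satisfy $P^i_tv\le e^{-\rho_it}v+K'$ for all $i,t$. Suppose also that there is a regime $o$ such that, for each sublevel set $G$ of $v$, there are $s_0,\varepsilon_0>0$ with*
$$d_{\rm TV}(\delta_xP^o_{s_0},\delta_yP^o_{s_0})\le1-\varepsilon_0\qquad(x,y\in G).$$
*Then there are an invariant probability measure $\pi$ and $C,\lambda>0$ such that $d_{\rm TV}(\delta_zP_t,\pi)\le Ce^{-\lambda t}(1+v(x))$ for all $z$ and $t\ge0$.*

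*Proof.* Choose $q,\psi,\eta$ as in §3.1. Replace $(v,\rho)$ by $(v^q,q\rho)$, which Jensen's inequality permits. Then $V=\psi(1+v)$ satisfies (5), so Lemma 2(a) holds.

Take $\Delta=\mathbf d=\mathbf 1_{z\ne z'}$, and let $\mathcal F$ consist of all measurable $f:Z\to[0,1]$. The first bound of Lemma 3 is trivial. For the second, define $p$ as before, using the present regime $o$, and let $G=\{x:V(x,o)\le18K/p\}$. By Markov's inequality, $P_1(z,G\times\{o\})\ge p/2$ whenever $V(z)\le8K$.

Take $s\ge s_0$ with $e^{-\eta s}\le\frac14$, and put $T=1+s$. For $f\in\mathcal F$, let $\beta$ and $\beta'$ be the infima of $S_sf$ and $S_s(1-f)$ on $G\times\{o\}$. Then $\beta+\beta'\ge\varepsilon_0$. If $U(z,z')\le8K$, the bound $e^{rs}P_s\ge S_s$ on nonnegative functions gives
$$e^{rs}P_Tf(z')\ge p\beta/2,\qquad e^{rs}\big(1-P_Tf(z)\big)\ge p\beta'/2 .$$
Adding these proves Lemma 3 with $\varepsilon=p\varepsilon_0e^{-rs}/2$.

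The argument of §3.4 now applies, with a maximal coupling as the optimal one, bounded measurable functions in place of Lipschitz ones, and the completeness of $d_{\rm TV}$. It gives $d_{\rm TV}(\delta_zP_t,\pi)\le\gamma^{\lfloor t/T\rfloor}(V(z)+K)$. For the original $v$ we have $v^q\le1+v$, and the theorem follows. ∎
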